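# A converse to the syzygy formula for 2-Calabi–Yau tilted algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Garcia Elsener and Schiffler proved that the indecomposable non-projective syzygies over a 2-Calabi–Yau tilted algebra are the indecomposable modules with $\Omega^2\tau M\cong M$. We show that, up to a twist by an automorphism, this property characterizes the endomorphism algebras of cluster-tilting objects in triangulated categories. It suffices to test it on the radical, and the analogous result holds in every dimension $d\ge2$. In characteristic zero and for homogeneous relations, we show that the functorial form of the property characterizes the 2-Calabi–Yau tilted algebras themselves, and that these are Jacobian.

## 1. Introduction

Let $k$ be an algebraically closed field and $B=kQ/I$ a finite-dimensional algebra, with $I$ admissible. Write $J$ for its radical, $e_i$ for the vertex idempotents and $S_i$ for the simple modules. Modules are finite-dimensional right modules, $D=\operatorname{Hom}_k(-,k)$, and $M_\sigma$ is the twist of $M$ by $\sigma\in\operatorname{Aut}B$. We write $M\sim N$ for isomorphism up to projective summands. We call $B$ *1-Gorenstein* if it has self-injective dimension at most one on both sides. A module $M$ is *CM* if $\operatorname{Ext}^{>0}(M,B)=0$.

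The triangulated categories in the statements are $k$-linear, Hom-finite and Krull–Schmidt. Such a category is *algebraic* if it has a dg enhancement. It is *$n$-Calabi–Yau* ($n$-CY) if $D\operatorname{Hom}(X,Y)\cong\operatorname{Hom}(Y,X[n])$ bifunctorially. An object $T$ is *$d$-cluster tilting* if
$$\operatorname{add}T=\{X:\operatorname{Hom}(T,X[i])=0,\ 0<i<d\}=\{X:\operatorname{Hom}(X,T[i])=0,\ 0<i<d\}.$$
A *2-CY tilted algebra* is the endomorphism algebra of a 2-cluster tilting object in a 2-CY category. We use the customary condition
$$\operatorname{Hom}(T,T[-i])=0\quad\text{for }0<i<d-1.\tag{V}$$
It is empty for $d=2$. Without it, every algebra occurs as $\operatorname{End}T$ when $d\ge3$ [L2].

### Previous results

Keller and Reiten [KR1] proved that 2-CY tilted algebras are 1-Gorenstein and *stably 3-CY*, meaning that the stable category of CM modules is 3-CY. See [KZ, KR2, IO] for extensions. The main theorem of Garcia Elsener and Schiffler [GS] says that these algebras satisfy condition (c) below with $d=2$ and $\sigma=\mathrm{id}$. For higher versions of the formula see [G1, G2].

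Converses are known for special classes.

* For monomial algebras in characteristic zero, Garcia Elsener [G2] proved that "1-Gorenstein and stably 3-CY", "2-CY tilted" and "Jacobian" are equivalent. She raised the question of their equivalence in general.
* Amiot and Oppermann [AO] recognize higher preprojective algebras from a graded *bimodule* stable CY property with parameter one, together with further vanishing conditions.
* Jasso and Muro [JM] settle the self-injective case: the endomorphism algebras of $d\mathbb Z$-cluster tilting objects in algebraic categories are the twisted $(d+2)$-periodic algebras. They also prove a uniqueness theorem.

Tomonaga [T] characterizes the connective *dg* endomorphism algebras of $d$-cluster tilting objects, and for $d=2$ presents them as twisted Ginzburg dg algebras. His criteria take a dg algebra as input, rather than $B$.

Amiot [A2, Question 2.20] asked whether all 2-CY tilted algebras are Jacobian. This fails in positive characteristic [L1]. In characteristic zero it holds when the category has a dg enhancement with a right Calabi–Yau structure [KL, T].

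### New results

**Theorem A.** *For $d\ge2$ the following are equivalent.*

**(a)** *$B\cong\operatorname{End}T$ for a $d$-cluster tilting object $T$ satisfying* (V) *in a triangulated category.*

**(b)** *The same holds in an algebraic triangulated category.*

**(c)** *There is $\sigma\in\operatorname{Aut}B$ such that, for every indecomposable module $M$, the following are equivalent:*

1. *$M$ is a non-projective syzygy;*
2. *$M$ is non-projective and CM;*
3. *$\Omega^d\tau M\cong M_\sigma$;*
4. *$M$ is non-projective and $\Omega^{-d}M_\sigma\cong\tau M$.*

**(d)** *$B$ is 1-Gorenstein and $\Omega^d\tau(e_{\pi i}J)\sim e_iJ$ for all $i$, where $\pi$ is the vertex permutation of some automorphism of $Q$.*

*For $d=2$ they are also equivalent to:*

**(e)** *For some such $\pi$ and all $i$, one has $\tau(e_{\pi i}J)\cong D(Je_i)$ up to injective summands.*

The main new implication is (d)$\Rightarrow$(b). It builds a triangulated category from finitely many isomorphisms of one-sided modules. It applies in particular to every 1-Gorenstein stably $(d+1)$-CY algebra. The theorem also shows that non-algebraic categories yield no further algebras.

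The twist cannot be omitted. For the oriented 4-cycle with $J^2=0$ we have $\Omega^2\tau S_i=S_{i+3}$, so (d) holds for $d=2$, but only with $\pi\neq\mathrm{id}$.

**Theorem B.** *Suppose that $\operatorname{char}k=0$ and that $I$ is homogeneous for path length. The following are equivalent.*

**(i)** *$B$ is the complete Jacobian algebra of a potential on $Q$.*

**(ii)** *$B$ is 2-CY tilted.*

**(iii)** *$B$ is 1-Gorenstein and stably 3-CY; equivalently, $B$ is 1-Gorenstein and $\Omega^2\tau\cong\mathrm{id}$ as $k$-linear functors on the stable category of CM modules.*

The relations may have different lengths, so this contains the monomial theorem of [G2]. It answers the questions of Garcia Elsener and of Amiot for all algebras with homogeneous relations, with no enhancement hypothesis. We do not decide whether Theorem B holds for inhomogeneous relations.

Section 4 extends an idea of Green, Snashall and Solberg [GSS] beyond self-injective algebras. Section 5 is modelled on Turaev's construction of Poincaré complexes with prescribed fundamental group [Tu]. Section 6 follows the fundamental domain method of Amiot and Guo [A1, Gu]. General forms of Section 6, and of the Frobenius criterion used in Proposition 5.2, appear in [T]. We prove what we need.

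## 2. Standard facts

**(F1)** If $B$ has self-injective dimension at most one on one side, it is 1-Gorenstein. Indeed $DB$ is then a tilting module, by counting summands.

**(F2)** Over any finite-dimensional algebra $\Lambda$, if $\operatorname{Ext}^1(M,\Lambda)=0$ then $\Omega M$ has no nonzero projective summand. If $\tau M$ is a quotient of an injective, the Auslander–Reiten formula gives $\operatorname{Ext}^1(M,\Lambda)=0$.

In (F3) and (F4), $B$ is 1-Gorenstein and $D_{sg}=D^b(\operatorname{mod}B)/K^b(\operatorname{proj}B)$.

**(F3)** [Bu] The CM modules are the submodules of projectives, and their stable category is equivalent to $D_{sg}$. For $M$ CM and any module $Y$, $\operatorname{Hom}_{D_{sg}}(M,Y)=\underline{\operatorname{Hom}}(M,Y)$. Dually, quotients of injectives that are isomorphic in $D_{sg}$ are isomorphic up to injective summands. If $M$ is CM, then $\tau M$ is a quotient of an injective.

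**(F4)** The functor $\nu=-\otimes^L_BDB$ induces an autoequivalence of $D_{sg}$, and $\nu[-1]$ is its Serre functor [Bu]. For CM modules $M$, the sequence $0\to\tau M\to\nu P_1\to\nu P_0\to\nu M\to0$ obtained from a minimal presentation gives a natural isomorphism $\Omega^d\tau M\cong\nu M[-d-2]$ in $D_{sg}$.

**(F5)** Put $(-)^\vee=\operatorname{Hom}_{B^e}(-,B^e)$, so that $(Be_i\otimes e_jB)^\vee=Be_j\otimes e_iB$. For a projective bimodule $P$ and a module $M$ there are natural isomorphisms
$$M\otimes_BP^\vee\cong\operatorname{Hom}_{B^{op}}(P\otimes_BDM,B),\qquad P^\vee\otimes_BDM\cong\operatorname{Hom}_B(M\otimes_BP,B).$$

## 3. The syzygy formula

Let $tM$ be the intersection of the kernels of all maps $M\to B$.

**Proposition 3.1.** *Assume* (a). *Then $B$ is 1-Gorenstein, and there is $\sigma\in\operatorname{Aut}B$ with $\Omega^d\tau M\sim(M/tM)_\sigma$ for every module $M$.*

*Proof.* Put $\mathcal T=\operatorname{add}T$ and $H=\operatorname{Hom}(T,-)$. For an object $Y=Y_0$ choose triangles
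$$Y_{j+1}\to U_j\to Y_j\to Y_{j+1}[1]$$
with $U_j\in\mathcal T$ and $HU_j\to HY_j$ surjective. By induction $H(Y_j[i])=0$ for $1\le i\le j\le d-1$. Hence $Y_{d-1}\in\mathcal T$. So $Y_1[1]$ is an iterated extension of objects of $\mathcal T[1],\dots,\mathcal T[d-1]$, and has no nonzero map to $T[d]$. It follows that
$$\text{a morphism } f:Y\to T[d]\text{ with }Hf=0\text{ is zero.}\tag{1}$$

*Injectives.* Let $Z\to U\to Y$ be part of a triangle with $U\in\mathcal T$. A map from the image of $HU\to HY$ to $H(T[d])$ gives a morphism $U\to T[d]$. By (1) this morphism vanishes on $Z$, so it factors through $Y$.

Taking $Y=T$ shows that $H(T[d])$ is injective, by Baer's criterion. Taking $U=U_0$ shows that $\operatorname{Hom}(Y,T[d])\cong\operatorname{Hom}_B(HY,H(T[d]))$ for all $Y$. Counting indecomposables, we see that $T'\mapsto H(T'[d])$ is an equivalence $\mathcal T\to\operatorname{inj}B$. As $B$ is basic, there is $\sigma\in\operatorname{Aut}B$ with $H(T'[d])_\sigma\cong\nu HT'$, naturally in $T'\in\mathcal T$.

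*The Gorenstein property.* Take $Y=T[d]$. By (1) and (V), $H(Y[i])=\operatorname{Hom}(T[-i],T[d])=0$ for $1\le i\le d-2$. Therefore $Y_1\in\mathcal T$. Since $H(Y[-1])=0$, the sequence $0\to HY_1\to HU_0\to H(T[d])\to0$ is exact. Now apply (F1).

*The formula.* Lift a minimal presentation of $M$ to a triangle $T_1\to T_0\to X\to T_1[1]$, and take $Y=X[d-1]$. Then $HX=M$, $(HY)_\sigma\cong\tau M$, and $H(X[i])=0$ for $1\le i\le d-2$.

Induction using (V) gives $H(Y_j[-i])=0$ for $1\le i\le d-2-j$. Thus $HY_{d-2}\sim\Omega^{d-2}HY$, and
$$\Omega^dHY\sim\operatorname{im}\big(H(Y_{d-2}[-1])\to HY_{d-1}\big).$$
The maps
$$X=Y_0[1-d]\to Y_1[2-d]\to\cdots\to Y_{d-2}[-1]\to Y_{d-1}$$
have cones $U_j[j+2-d]$, for $0\le j\le d-2$. By (V), all but the last become surjective under $H$. So $\Omega^dHY\sim\operatorname{im}(M\to HY_{d-1})$.

Every map $M\to B$ lifts to a morphism $X\to T$. This factors through $Y_{d-1}$, because $\operatorname{Hom}(U_j[j+1-d],T)=0$. As $HY_{d-1}$ is projective, the kernel of $M\to HY_{d-1}$ is $tM$. ∎

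**(a)$\Rightarrow$(c).** Conditions 1 and 2 are equivalent by (F3). They imply 3 by Proposition 3.1 and (F2), and 3 clearly implies 1. Assume 1–3. Then $\tau M$ and $\Omega^{-d}M_\sigma$ are quotients of injectives and are isomorphic in $D_{sg}$. Neither has an injective summand, by the dual of (F2) for the latter. This gives 4. Finally, 4 implies 2 by (F2).

**(c)$\Rightarrow$(d).** The implication 1$\Rightarrow$2 gives $\operatorname{Ext}^2(-,B)=0$, so $B$ is 1-Gorenstein. Define $\pi$ by $(S_{\pi i})_\sigma\cong S_i$ and apply 3 to the non-projective summands of $e_{\pi i}J$.

**(d)$\Leftrightarrow$(e) for $d=2$.** By (F2), condition (e) gives $\operatorname{Ext}^2(B/J,B)=0$. So in both cases $B$ is 1-Gorenstein. In $D_{sg}$ we have $D(Je_i)\cong S_i[1]\cong e_iJ[2]$. By (F3), both conditions say that $\tau(e_{\pi i}J)\cong S_i[1]$ in $D_{sg}$.

Since (b)$\Rightarrow$(a) is trivial, it remains to prove (d)$\Rightarrow$(b).

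## 4. From simple modules to an invertible bimodule

Let $B$ be 1-Gorenstein and let $P\to B$ be a resolution by finitely generated projective bimodules. Put
$$N=\operatorname{coker}(P_{d-1}^\vee\to P_d^\vee).$$
By (F5), $M\otimes_BP^\vee$ is exact in degrees $\ge2$ for every module $M$. Thus $N\to P_{d+1}^\vee$ is injective and stays injective after applying $M\otimes_B-$. Its cokernel is therefore projective as a left module, and so is $N$. Moreover every $M\otimes_BN$ is CM.

The complex $P^\vee\cong\operatorname{RHom}_B(DB,B)$ is inverse to $DB$ under $\otimes_B^L$, and $N[-d-1]\to P^\vee$ has a perfect cone over $B^e$. Hence, as triangle functors on $D_{sg}$,
$$G:=-\otimes_BN[1]\quad\text{is quasi-inverse to}\quad-\otimes^L_BDB[-d-2].\tag{2}$$
By (F4), condition (d) provides isomorphisms $c_i:S_{\pi i}\to GS_i$ in $D_{sg}$.

**Proposition 4.1.** *Under* (d) *there is an exact sequence of bimodules*
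$$0\to N\oplus U\to L\to B_\alpha\to0$$
*with $U,L$ projective and $\alpha\in\operatorname{Aut}B$. If $G\cong\mathrm{id}$ as triangle functors, we can arrange that $\alpha$ fixes every $e_i$ and induces the identity on $J/J^2$.*

*Proof.* **Step 1: lifting.** The map $c_i$ corresponds to a stable isomorphism $S_i\otimes_BN\to e_{\pi i}J$. After adding projective summands, we obtain an exact sequence
$$0\to(S_i\otimes_BN)\oplus U_i\xrightarrow{\varphi_i}L_i\to S_{\pi i}\to0\tag{3}$$
with $U_i,L_i$ projective and with connecting morphism $c_i$. Put
$$U=\bigoplus_i Be_i\otimes U_i,\qquad L=\bigoplus_i Be_i\otimes L_i,\qquad N'=N\oplus U,\qquad N_i=S_i\otimes_BN'.$$

For a module $M$ and a projective module $Y$, adjunction gives
$$\operatorname{Ext}^1_{B^e}(N',DM\otimes_kY)=\operatorname{Ext}_B^1(M\otimes_BN',Y)=0.$$
In particular $\operatorname{Ext}^1_{B^e}(N',J^mL)=0$ for all $m$. The $\varphi_i$ form a bimodule map $N'\to L/JL$, which therefore lifts to $\varphi:N'\to L$.

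As a map of projective left modules, $\varphi$ is injective on tops, hence split injective. So $\omega=\operatorname{coker}\varphi$ is projective on the left, and $S_i\otimes_B\omega=S_{\pi i}$.

Lift the standard generator of $S_{\pi i}$ to $w_i\in e_i\omega e_{\pi i}$. Then $w=\sum w_i$ freely generates $\omega$ as a left module. The rule $wb=\alpha(b)w$ defines an algebra *endomorphism* $\alpha$ with $\omega=B_\alpha$, $\alpha(e_{\pi i})=e_i$ and $\alpha(J)\subseteq J$.

Write $E_{ij}=\operatorname{Ext}^1(S_i,S_j)=D(e_i(J/J^2)e_j)$. The exact functor $-\otimes_B\omega$ induces maps
$$F_{ij}:E_{ij}\to E_{\pi i,\pi j}.$$
They are the transposes of the maps induced by $\alpha$ on $J/J^2$. If they are all bijective, then $\alpha$ is surjective, hence an automorphism.

**Step 2: the stable part of $F_{ij}$.** Via (3), each element of $E_{\pi i,\pi j}$ is the class $[u]$ of a map $u:N_i\to S_{\pi j}$. Let $q$ denote passage to $D_{sg}$. By (F3), the map
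$$q:E_{\pi i,\pi j}\to\operatorname{Hom}_{D_{sg}}(S_{\pi i},S_{\pi j}[1])$$
is surjective. Its kernel $Z_{ij}$ consists of the classes of maps that factor through $L_j$.

The connecting morphism $\omega\to N'[1]$ induces a morphism of triangle functors. Therefore
$$qF_{ij}(\xi)=c_j[1]^{-1}\circ G(q\xi)\circ c_i.\tag{4}$$
Since $G$ is an equivalence, $qF_{ij}$ is surjective. Thus $\operatorname{im}F_{ij}+Z_{ij}=E_{\pi i,\pi j}$.

**Step 3: changing the lift.** We claim that, by changing $\varphi$, we can add arbitrary linear maps $E_{ij}\to Z_{ij}$ to the $F_{ij}$, simultaneously for all $i,j$.

A family of linear maps $h_{ij}:E_{ij}\to\operatorname{Hom}_B(N_i,L_j)$ is the same as a bimodule map
$$N'\to JL/J^2L=\bigoplus_{i,j}e_i(J/J^2)e_j\otimes L_j.$$
Lift it to $\psi:N'\to JL$. Then $\varphi+\psi$ is another lift of the $\varphi_i$.

Represent $\xi\in E_{ij}$ by $0\to S_j\to M\to S_i\to0$, and fix a retraction $r:M\otimes_BL\to L_j$. The composite
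$$M\otimes_BN'\xrightarrow{1\otimes\varphi}M\otimes_BL\xrightarrow{r}L_j\to S_{\pi j}$$
kills $N_j$, so it induces $u:N_i\to S_{\pi j}$. The module $M\otimes_B\omega$ is the cokernel of $(\varphi_i,u):N_i\to L_i\oplus S_{\pi j}$. Hence $F_{ij}(\xi)=-[u]$.

The radical acts on $M$ through the linear form $\xi$. So $1\otimes\psi$ is the composite
$$M\otimes_BN'\to N_i\xrightarrow{h_{ij}(\xi)}L_j\to M\otimes_BL.$$
Replacing $\varphi$ by $\varphi+\psi$ therefore adds to $u$ the composite of $h_{ij}(\xi)$ with $L_j\to S_{\pi j}$. This proves the claim.

**Step 4.** By Step 2, $\operatorname{im}F_{ij}$ has a complement $Z'\subseteq Z_{ij}$. Since $\pi$ comes from an automorphism of $Q$, we have $\dim E_{ij}=\dim E_{\pi i,\pi j}$, and so $\dim Z'=\dim\ker F_{ij}$. Add to $F_{ij}$ a map that sends $\ker F_{ij}$ isomorphically onto $Z'$ and kills a complement of this kernel. The result is bijective.

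For the last assertion take $\pi=\mathrm{id}$, and let the $c_i$ be components of an isomorphism of triangle functors $\mathrm{id}\to G$. By (4), $F_{ij}-\mathrm{id}$ takes values in $Z_{ij}$. By Step 3 we can arrange $F_{ij}=\mathrm{id}$. ∎

Put $n=d+1$ and $\omega=B_\alpha$. Define a complex of projective bimodules
$$K=\big(L^\vee\to P_d\oplus U^\vee\to P_{d-1}\to\cdots\to P_0\big)$$
in homological degrees $n,\dots,0$. Its first map is dual to $P_d^\vee\oplus U\to N\oplus U\to L$, and its differential vanishes on $U^\vee$. By construction, both of the following sequences are exact:
$$K_d\to\cdots\to K_0\to B\to0,\qquad K_1^\vee\to\cdots\to K_n^\vee\to\omega\to0.\tag{5}$$
All their terms are projective on each side, so they stay exact after tensoring with a one-sided module.

## 5. Realizing $K$ by a dg algebra

Let $R=\bigoplus ke_i\cong B/J$. Consider dg path algebras $X=T_RV$ with arrows in homological degrees $\ge0$, finitely many in each degree, such that $X_0=kQ$ and $H_0X=B$.

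The standard bimodule resolution of $X$ is the cone of $X\otimes_RV\otimes_RX\to X\otimes_RX$. Tensoring it with $B$ on both sides gives a complex $K(X)\cong B\otimes^L_XB$ with
$$K(X)_0=B\otimes_RB,\qquad K(X)_{j+1}=B\otimes_RV_j\otimes_RB.$$
Let $\Delta:X\to B\otimes_RV\otimes_RB$ be the $R$-linear derivation with $\Delta v=1\otimes v\otimes1$. Up to sign, the differential of $K(X)$ sends an arrow $v$ of positive degree to $\Delta(\delta v)$, where $\delta$ is the differential of $X$.

**Lemma 5.1.** *Let $m\ge1$ and suppose that $H_jX=0$ for $0<j<m$. Then $H_0K(X)=B$, $H_jK(X)=0$ for $0<j\le m$, and $\Delta$ induces $H_mX\cong H_{m+1}K(X)$.*

*Proof.* Let $\mathfrak a=\ker(X\to B)$. As for any quotient of a path algebra, there is an exact sequence
$$0\to\mathfrak a/\mathfrak a^2\xrightarrow{\Delta}B\otimes_RV\otimes_RB\to B\otimes_RB\to B\to0.$$
Hence $H_0K(X)=B$ and $H_{j+1}K(X)=H_j(\mathfrak a/\mathfrak a^2)$ for $j\ge0$.

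Path algebras are hereditary, so $\mathfrak a$ is projective as a one-sided graded module. Filtering by the degrees of generators shows that it is K-flat. Thus $\mathfrak a^2\cong\mathfrak a\otimes^L_X\mathfrak a$.

Now $H_j\mathfrak a=0$ for $j<m$ and $H_m\mathfrak a=H_mX$. So $H_j(\mathfrak a^2)=0$ for $j<2m$, and $H_j\mathfrak a\cong H_j(\mathfrak a/\mathfrak a^2)$ for $j\le m$. ∎

Obtain $X^{(1)}$ from $kQ$ by adding arrows of degree 1 that kill a finite set of generators of $I$. Inductively, $H_mX^{(m)}$ is finite-dimensional by the lemma, and we kill it by finitely many arrows of degree $m+1$ to get $X^{(m+1)}$. Then
$$P=K\Big(\bigcup_mX^{(m)}\Big)$$
is a projective bimodule resolution of $B$. **From now on we use this $P$ in Section 4.**

Assume (d). Add to $X^{(d-1)}$ one closed arrow of degree $d-1$ for each indecomposable summand of $U^\vee$. The resulting dg algebra $X$ has $K(X)=K_{\le d}$. By Lemma 5.1,
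$$\Delta:H_{d-1}X\xrightarrow{\ \sim\ }\ker(K_d\to K_{d-1}).$$
For each summand $Be_i\otimes e_jB$ of $K_n$, choose a cycle $x\in e_iX_{d-1}e_j$ such that $\Delta x$ is the image of its generator. Add an arrow of degree $d$ with differential $x$. We obtain a dg algebra $\Gamma$ with finitely many arrows and
$$H_0\Gamma=B,\qquad H_j\Gamma=0\ \ (0<j<d-1),\qquad K(\Gamma)\cong K.\tag{6}$$

We now use cohomological degrees, $H^{-j}=H_j$. By the standard resolution, every $B$-module is a finite iterated extension of dg modules $e_i\Gamma[j]$ with $0\le j\le n$. In particular it is perfect over $\Gamma$, and $\operatorname{Ext}^{>n}_\Gamma$ vanishes between $B$-modules.

**Proposition 5.2.** *For every simple right $B$-module $S$, the dg module $\operatorname{RHom}_\Gamma(S,\Gamma)[n]$ is quasi-isomorphic to a simple left $B$-module. The same holds with the sides exchanged.*

*Proof.* The dg module $A=\operatorname{RHom}_\Gamma(S,\Gamma)[n]$ has cohomology in degrees $\le0$. By (F5),
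$$B\otimes^L_\Gamma A\cong\operatorname{Hom}_B(S\otimes_BK,B)[n]\cong K^\vee[n]\otimes_BDS.$$
Hence $H^0A=\omega\otimes_BDS$ is simple. Write it as $DS'$, and let $\epsilon:A\to DS'$ be the truncation map. For a simple module $S''$, the space $\operatorname{Ext}_\Gamma^n(S,S'')=S''\otimes_BDS'$ is one-dimensional if $S''\cong S'$, and zero otherwise.

For perfect $Y$, the map $\epsilon$ induces a natural map
$$\operatorname{Hom}(S[-n],Y)=H^0(Y\otimes^L_\Gamma A)\to H^0(Y\otimes_\Gamma^LDS')=D\operatorname{Hom}(Y,S').$$
By Yoneda's lemma it is given by composition followed by a linear form on $\operatorname{Ext}^n_\Gamma(S,S')$. Taking $Y=S'$ shows that this form is nonzero. So $H^{-j}(R\otimes^L_\Gamma\epsilon)$ is bijective if and only if the composition pairing
$$\operatorname{Ext}_\Gamma^j(R,S')\times\operatorname{Ext}_\Gamma^{n-j}(S,R)\to\operatorname{Ext}_\Gamma^n(S,S')\cong k\tag{7}$$
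is perfect.

The morphism $B\otimes_\Gamma^L\epsilon:K^\vee[n]\otimes_BDS\to K\otimes_BDS'$ is an isomorphism on $H^0$. By (5), both complexes agree in degrees $\ge-d$ with projective resolutions of $DS'$. After applying $R\otimes_B-$, the morphism is therefore an isomorphism on $H^{-j}$ for $j\le d-1$, both sides being $\operatorname{Tor}^B_j(R,DS')$. Thus (7) is perfect for $j\le d-1$.

The conditions (5) are left–right symmetric, so the same argument applies to the simple $\Gamma^{op}$-module $DS'$. Its partner is $DS$, because $\operatorname{Ext}^n_{\Gamma^{op}}(DS',DS)\ne0$. Applying $D$, we find that (7) is perfect for $n-j\le d-1$, that is, for $j\ge2$.

Since $d\ge2$, the two ranges cover all $j$. So $R\otimes_\Gamma^L\operatorname{cone}(\epsilon)=0$. If the cone were nonzero, its highest nonzero cohomology $C$ would satisfy $C=JC$. This is impossible because $J$ is nilpotent. ∎

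## 6. The cluster category of $\Gamma$

Let $D_{fd}\subseteq\operatorname{per}\Gamma$ consist of the dg modules with finite-dimensional total cohomology, and put $\mathcal C=\operatorname{per}\Gamma/D_{fd}$. The dg quotient is an enhancement of $\mathcal C$.

The top cohomology $H^mX=H^m(X\otimes^L_\Gamma B)$ of a perfect module $X$ is finite-dimensional, so the truncation $\tau_{<m}X$ is perfect. By iteration, all cohomologies of $X$ are finite-dimensional and all its truncations are perfect. In particular $\operatorname{per}\Gamma$ is Hom-finite. By Proposition 5.2, the duality $(-)^\dagger=\operatorname{RHom}(-,\Gamma)$ preserves $D_{fd}$ in both directions.

Let $\mathcal P=\operatorname{add}\Gamma$ and $\mathcal F=\mathcal P*\mathcal P[1]*\cdots*\mathcal P[d-1]$, where $*$ denotes extensions.

**Lemma 6.1.** *The subcategory $\mathcal F$ is closed under summands, and $\mathcal F\to\mathcal C$ is an equivalence of $k$-linear categories.*

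*Proof.* We first show that a perfect module $X$ lies in $\mathcal F$ if and only if
$$H^{>0}X=0\quad\text{and}\quad\operatorname{Hom}(X,R[j])=0\ \text{ for }j\ge d.\tag{8}$$
Necessity is clear. Conversely, starting from $X_0=X$, choose triangles $X_{m+1}\to Q_m\to X_m\to X_{m+1}[1]$ with $Q_m\in\mathcal P$ and $H^0Q_m\to H^0X_m$ surjective. Then $H^{>0}X_m=0$, and $\operatorname{Hom}(X_{d-1},R[j])=0$ for $j\ge1$. A perfect module has no nonzero maps to modules concentrated in sufficiently negative degrees. Hence $\operatorname{Hom}(X_{d-1},X_d[1])=0$. Thus $X_{d-1}\in\mathcal P$ and $X\in\mathcal F$. Closure under summands follows from (8).

*Full faithfulness.* Let $X,Y\in\mathcal F$. The maps $\tau_{\le-p}X\to X$ are cofinal among the maps to $X$ with cone in $D_{fd}$. So
$$\operatorname{Hom}_{\mathcal C}(X,Y)=\varinjlim_p\operatorname{Hom}(\tau_{\le-p}X,Y).$$
The cone $\tau_{>-p}X$ is built from modules $S[a]$ with $S$ simple and $a\ge0$. The objects $Y$ and $Y[1]$ are built from $\mathcal P[j]$ with $j\le d<n$. By Proposition 5.2, the cone has no nonzero maps to $Y$ or $Y[1]$. So every term of the colimit is $\operatorname{Hom}(X,Y)$.

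*Density.* Given a perfect $X$, put $X'=(\tau_{\le d-1}X^\dagger)^\dagger$ and $X''=\tau_{\le0}X'$. Both are isomorphic to $X$ in $\mathcal C$. The complex $\operatorname{RHom}(X',R)=R\otimes^L_\Gamma\tau_{\le d-1}X^\dagger$ has cohomology in degrees $\le d-1$. For $j\ge d$ we also have $\operatorname{Hom}(\tau_{>0}X',R[j+1])=0$, since $\operatorname{Ext}_\Gamma^{>n}(R,R)=0$. Hence $X''$ satisfies (8). ∎

**Proof of (d)$\Rightarrow$(b).** By the lemma, $\mathcal C$ is Hom-finite and Krull–Schmidt. Let $T$ be the image of $\Gamma$ and $\mathcal T=\operatorname{add}T$. The lemma gives $\operatorname{Hom}_{\mathcal C}(T,T[i])=H^i\Gamma$ for $|i|<d$. By (6), $\operatorname{End}T=B$, condition (V) holds, and $\operatorname{Hom}(T,T[i])=0$ for $0<i<d$.

Since $\mathcal C=\mathcal T*\cdots*\mathcal T[d-1]$, every object $X$ lies in triangles
$$T'\to X\to A'\to T'[1],\qquad A''\to X\to T''\to A''[1]$$
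with $T',T''\in\mathcal T$, $A'\in\mathcal T[1]*\cdots*\mathcal T[d-1]$ and $A''\in\mathcal T[1-d]*\cdots*\mathcal T[-1]$. If $\operatorname{Hom}(X,T[i])=0$ for $0<i<d$, then $X\to A'$ is zero and $X$ is a summand of $T'$. If $\operatorname{Hom}(T,X[i])=0$ for $0<i<d$, then $A''\to X$ is zero and $X$ is a summand of $T''$. So $T$ is $d$-cluster tilting. This proves Theorem A. ∎

## 7. Proof of Theorem B

Now $d=2$. Put $\Phi=-\otimes_B^LDB[-4]$. By (F4), both forms of (iii) say that $B$ is 1-Gorenstein and $\Phi\cong\mathrm{id}$ as $k$-linear functors on $D_{sg}$.

The implication (i)$\Rightarrow$(ii) is Amiot's theorem that finite-dimensional Jacobian algebras are 2-CY tilted [A1]. See [KY, Appendix] for the complete version.

The implication (ii)$\Rightarrow$(iii) is due to [KR1]. It also follows from the proof of Proposition 3.1, where the 2-CY property gives $\sigma=\mathrm{id}$. For $M$ CM, that proof gives an exact sequence
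$$0\to M\to HY_1\to HU_0\to\tau M\to0.$$
A morphism $f$ of CM modules lifts successively to the two triangles used there. It induces a morphism of these sequences with end terms $f$ and $\tau f$. So $M\cong\Omega^2\tau M$ naturally.

We now assume (iii) and prove (i) in three steps.

### Step 1: $\Phi\cong\mathrm{id}$ as triangle functors

If $C_X$ is a complete projective resolution of $X$, Serre duality in $D_{sg}$ is induced by the isomorphism of complexes $D\operatorname{Hom}^\bullet(C_X,Y)\cong\operatorname{Hom}^\bullet(Y,\nu C_X)$. It therefore commutes with the shift up to a sign $\varepsilon$ that is independent of $B$, $X$ and $Y$. In other words, the trace forms $\operatorname{tr}_X:\operatorname{Hom}(X,\Phi X[3])\to k$ satisfy $\operatorname{tr}_{X[1]}(h[1])=\varepsilon\operatorname{tr}_X(h)$.

For a natural transformation $\eta:\mathrm{id}\to\Phi$, define $s\eta$ by $(s\eta)_{X[1]}=\eta_X[1]$. Then $\eta$ is a morphism of triangle functors if and only if $s\eta=\eta$.

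For $h:X\to X[3]$ put $t^\eta_X(h)=\operatorname{tr}_X(\eta_X[3]h)$. By duality, $t_X^\eta$ determines $\eta_X$. For $f:X\to Y$ and $g:Y\to X[3]$ we have
$$t^\eta_X(gf)=t^\eta_Y(f[3]g),\qquad t^{s\eta}_{X[1]}(h[1])=\varepsilon\,t^\eta_X(h).\tag{9}$$
Taking $f=h$ and $g=\mathrm{id}$ gives $t^\eta_X(h)=t^\eta_{X[3]}(h[3])$. Hence $s^3\eta=\varepsilon\eta$.

The algebra $k[x]/(x^2)$ is symmetric with 2-periodic bimodule resolution, so it admits a nonzero $\eta$ with $s\eta=\eta$. Thus $\varepsilon=1$. Consequently $\bar\eta=\eta+s\eta+s^2\eta$ is always a morphism of triangle functors. We must make it invertible.

Let $\eta$ be an isomorphism, as given by (iii), and write $\eta=s\eta\circ\zeta$ with $\zeta$ a natural automorphism of the identity. For indecomposable $X$, let $\lambda(X)\in k$ be the residue of $\zeta_X$ in the local ring $\operatorname{End}X$. By naturality, $\lambda$ agrees on indecomposables joined by a nonzero morphism. Call $X$ *isolated* if every nonzero morphism between $X$ and an indecomposable, in either direction, is invertible. This property is invariant under the shift.

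*If $X$ is not isolated, then $\lambda(X)=1$.* We may assume that there is a nonzero non-isomorphism $v:Y\to X$ with $Y$ indecomposable. In a triangle $W\xrightarrow{u}Y\xrightarrow{v}X\xrightarrow{w}W[1]$ we then have $w\neq0$. Applying $\Phi$ and transporting along $\eta$ shows that $(u,v,w\zeta_X)$ is also a triangle. So there is $c\in\operatorname{End}X$ with $cv=v$ and $w\zeta_Xc=w$. Both $c$ and $\zeta_Xc$ must have residue 1, which proves the claim.

*If $X$ is isolated and there is an isomorphism $u:X\to X[1]$, then $\lambda(X)=1$.* Indeed $h=u[2]\,u[1]\,u$ spans $\operatorname{Hom}(X,X[3])$. By (9) with $f=u$, we get $t^\eta_{X[1]}(h[1])=t_X^\eta(h)=t^{s\eta}_{X[1]}(h[1])$.

In these two cases $\eta_X^{-1}\bar\eta_X$ has residue $3\ne0$, so $\bar\eta_X$ is invertible.

Every remaining isolated $X$ satisfies $X[3]\cong X$, because $\operatorname{Hom}(X,X[3])\ne0$. Its shift orbit therefore has exactly three isomorphism classes. Choose one $X$ in each such orbit and, before forming $\bar\eta$, replace $\eta$ by zero on the classes of $X[1]$ and $X[2]$. This preserves naturality, since these objects are isolated. Now $\bar\eta_X=\eta_X$ is invertible, and so is $\bar\eta$ on the shifts of $X$. Thus $\bar\eta$ is an isomorphism of triangle functors.

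### Step 2: $N\sim\Omega_{B^e}B$ as bimodules

By Step 1, (2) and Proposition 4.1, we have $N\sim(\Omega_{B^e}B)_\alpha$, where $\alpha$ fixes the $e_i$ and induces the identity on $J/J^2$.

Let $M$ be $\Omega_{B^e}B$ with its projective summands removed. The subgroup $\{\beta\in\operatorname{Aut}B:M_\beta\cong M\}$ is constructible, being the projection of the variety of pairs consisting of $\beta$ and an isomorphism. A constructible subgroup of an algebraic group is closed. So its coset
$$\Sigma=\{\beta\in\operatorname{Aut}B:M_\beta\sim N\}$$
is closed, and it contains $\alpha$.

Up to projective summands, $N$ is the transpose of $\Omega_{B^e}B$. Twisting both sides by any $g\in\operatorname{Aut}B$ therefore preserves $N$ up to $\sim$. It sends $B_\beta$ to $B_{g^{-1}\beta g}$. Hence $\Sigma$ is stable under conjugation.

Since $I$ is homogeneous, multiplying all arrows by $t\in k^\times$ defines $g_t\in\operatorname{Aut}B$. The family $g_t\alpha g_t^{-1}\in\Sigma$ is polynomial in $t$, with value $\mathrm{id}$ at $t=0$. So $\mathrm{id}\in\Sigma$.

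### Step 3: the potential

Recall that $P_0=B\otimes_RB$ and $P_1=B\otimes_RV_0\otimes_RB$, where $V_0$ is spanned by the arrows of $Q$. The map $P_1\to P_0$ is a minimal presentation of $B$, with kernel $I/I^2$. This kernel has no nonzero projective summand, by (F2) and the vanishing of $\operatorname{Ext}^2_{B^e}(B,B^e)=H^2(P^\vee)$.

The image of $P_1^\vee\to P_2^\vee$ is the kernel of $P_2^\vee\to N$. By Step 2, it is the direct sum of $I/I^2$ and a projective bimodule. We obtain a surjection
$$\operatorname{coker}(P_0^\vee\to P_1^\vee)\twoheadrightarrow I/I^2.$$
The source is generated by reversed arrows $a^*$, subject to $\sum_a(aa^*-a^*a)=0$. So for each arrow $a\in e_i(kQ)e_j$ there is $r_a\in e_jIe_i$ such that the $r_a$ generate $I/I^2$ and
$$\sum_a(ar_a-r_aa)\in I^2.\tag{10}$$

Let $\mathfrak m$ be the arrow ideal of $kQ$, and put $I'=\mathfrak mI+I\mathfrak m$. Let $\gamma$ be the rotation $a_1a_2\cdots a_m\mapsto a_2\cdots a_ma_1$ of closed paths. We claim that
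$$\gamma^l(e_iI^2e_i)\subseteq\mathfrak mI'\quad\text{for all }l\ge0.\tag{11}$$
It suffices to treat a product $rr'$ of homogeneous elements $r\in e_iIe_j$ and $r'\in e_jIe_i$. A rotation that cuts between the two factors gives an element of $I^2\subseteq\mathfrak m^2I$. A rotation that cuts inside one factor leaves the other intact, and gives an element of $\mathfrak mI\mathfrak m$. This proves (11).

Let $x_m$ be the component of length $m$ of $\sum_aar_a$. By (10) and homogeneity, $x_m-\gamma x_m\in I^2$. By (11), $\gamma^lx_m\equiv x_m$ modulo $\mathfrak mI'$ for all $l$. Put $W=\sum_mx_m/m$. Its cyclic derivatives satisfy
$$\sum_aa\,\partial_aW=\sum_m\frac1m\sum_{l=0}^{m-1}\gamma^lx_m\equiv\sum_aar_a\pmod{\mathfrak mI'}.$$
Since $\mathfrak mI'=\bigoplus_aaI'$, we get $\partial_aW\equiv r_a$ modulo $I'$.

So the ideal $\mathfrak j$ generated by the $\partial_aW$ satisfies $I=\mathfrak j+\mathfrak mI+I\mathfrak m$. By iteration, $I=\mathfrak j+\mathfrak m^p$ for all large $p$. Hence the complete Jacobian algebra $\varprojlim_p kQ/(\mathfrak j+\mathfrak m^p)$ is $B$. This proves Theorem B. ∎
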